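\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title[Ramanujan congruences for eta quotients]{A short proof of Sinick's bound on Ramanujan congruences for eta quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sinick bounded the primes $\ell$ for which the coefficients of $\prod_{i=1}^{j}\eta(a_iz)^{-1}$, with $j$ even, satisfy a congruence $c(\ell n+a)\equiv 0 \pmod{\ell}$. We give a short proof of this bound that uses neither filtrations nor theta cycles. A congruence is a linear relation among the derivatives of the eta quotient, and for a suitable absolute value one term of the relation is larger than all the others. We also recover Sinick's answer to a question of H.-C. Chan, together with the theorem of Ahlgren and Boylan on which it depends.
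\end{abstract}
\maketitle

\section{Introduction}

Let $p(n)$ count the partitions of $n$. Ramanujan \cite{ram} proved that
\begin{equation}\label{ram}
p(\ell n+a)\equiv 0 \pmod{\ell}\qquad\text{for }(\ell,a)=(5,4),\ (7,5),\ (11,6)
\end{equation}
and all $n\ge0$. In general, an integer sequence $c(n)$ has a \emph{Ramanujan congruence at} $(\ell,a)$, where $\ell$ is prime and $0\le a<\ell$, if $\ell$ divides $c(\ell n+a)$ for every $n\geq 0$. Ahlgren and Boylan \cite{ab} proved that the list \eqref{ram} is complete for $p(n)$. Chan \cite{chan} found a congruence at $(3,2)$ for the sequence $c_2(n)$ defined below. His question whether $c_2(n)$ has any others was settled by Sinick \cite{sin} in the following form.

\begin{theorem}[Sinick]\label{thm1}
For $N>1$, write
\[
\sum_{n=0}^\infty c_N(n)q^n=\prod_{n=1}^\infty\frac1{(1-q^n)(1-q^{Nn})}.
\]
Then $c_N(n)$ has a Ramanujan congruence at $(\ell,a)$ exactly when
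\begin{itemize}
\item $N=2$ and $(\ell,a)=(3,2)$, or
\item $\ell\mid N$ and $(\ell,a)$ is one of $(5,4)$, $(7,5)$, $(11,6)$.
\end{itemize}
\end{theorem}

Behind this classification is the main result of \cite{sin}, a bound on $\ell$ for a much larger class of products.

\begin{theorem}[Sinick]\label{thm2}
Let $j\ge2$ be even, let $a_1,\dots,a_j$ be positive integers with least common multiple $N$, and write
\begin{equation}\label{cdef}
\sum_{n=0}^\infty c(n)q^n=\prod_{i=1}^j\prod_{n=1}^\infty\frac1{1-q^{a_in}}.
\end{equation}
If $c(n)$ has a Ramanujan congruence at $(\ell,a)$, then $\ell\mid N$ or $\ell\le\max(5,j+4)$.
\end{theorem}

Sinick's proof extends the method of Kiming and Olsson \cite{ko}, who treated $N=1$. It replaces \eqref{cdef} by a cusp form of weight $j(\ell^2-1)/2$ and applies the theory of filtrations for $\Gamma_1(N)$ from \cite{gr}. It bounds the filtrations of all derivatives from below, using orders of vanishing at the cusps and Sturm's theorem. It then determines $a$ by one proposition of \cite{ko}, and excludes that value of $a$ by another, which classifies theta cycles. Later work on related generating functions by Dewar \cite{d1,d2} and Chen \cite{chen} also follows filtrations around the theta cycle. In weight $-1/2$, Wang \cite{wang} has a different approach through Rankin--Cohen brackets.

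The proof given here needs none of these steps and treats all residues $a$ together. Its only input from the theory of modular forms (mod $\ell$) is a classical fact about $E_{\ell-1}$ and $E_{\ell+1}$ in level one. From this we construct an absolute value on $q$-series (mod $\ell$) for which $E_2$ is larger than every modular form of small weight. If $f$ is the eta quotient attached to \eqref{cdef} and $\theta=q\,d/dq$, then $\theta^mf/f$ is a polynomial in $E_2$ with modular coefficients, and its size can be read off from its leading term. We find that $\theta^{\ell-1}f/f$ is larger than all of its predecessors. A Ramanujan congruence would make it a linear combination of them.

The ingredients have earlier sources. Expressing a congruence as a relation among the $\theta^mf$ goes back to \cite{ko}; see also \cite{d2}. The expansion in powers of $E_2$ is in Zagier's lectures \cite[(64), (65)]{zag}, and the drop in degree that we exploit is Bol's identity. Closest in method is the work of Ahlgren, Raum and Richter \cite{arr}, who isolate terms of highest filtration in the same expansion to study theta cycles in level one modulo $\ell^2$. Our absolute value is an elementary substitute for the order of pole at a supersingular point of the Igusa curve (cf.\ \cite{gr}).

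Section 2 constructs the absolute value, and Section 3 derives the expansion of $\theta^mf$. Theorem \ref{thm2} is proved in Section 4 and Theorem \ref{thm1} in Section 5. Section 6 comments on the scope of the argument.

\section{Modular forms (mod $\ell$) for $\Gamma_0(N)$}

Fix $N\geq1$ and a prime $\ell\ge5$ with $\ell\nmid N$. Let $\OO=\Z_{(\ell)}[e^{2\pi i/N}]$, and let $\F$ be its quotient by a maximal ideal, a finite field of characteristic $\ell$. We use the same symbol for a series in $\OO[[q]]$ and for its reduction in $\F[[q]]$. Put $q=e^{2\pi iz}$ and $D=12\theta$. The normalized Eisenstein series $E_2=1-24q-\cdots$ and $E_4=1+240q+\cdots$ satisfy Ramanujan's identity $DE_2=E_2^2-E_4$.

Give the variables $X$ and $Y$ weights $4$ and $6$, and call a polynomial \emph{isobaric} if all its monomials have the same weight. A modular form for $SL_2(\Z)$ with coefficients in $\OO$ is an isobaric polynomial in $E_4,E_6$ over $\OO$. An isobaric polynomial of given weight over $\F$ is determined by its value at $(E_4,E_6)$ in $\F[[q]]$. Both statements follow from the usual triangular basis of monomials in $E_4$, $E_6$ and $\Delta=(E_4^3-E_6^2)/1728$. Let $A,B\in\F[X,Y]$ be the reductions of the polynomials that represent $E_{\ell-1}$ and $E_{\ell+1}$. The fact we need is \cite[Theorem 2(i), (iii)]{swd}:
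\begin{equation}\label{AB}
A(E_4,E_6)=1,\qquad B(E_4,E_6)=E_2,\qquad \gcd(A,B)=1.
\end{equation}

Let $M_w$ be the $\OO$-module of holomorphic modular forms $h$ of weight $w$ for $\Gamma_0(N)$ such that $h|_w\gamma\in\OO[[q^{1/N}]]$ for all $\gamma\in SL_2(\Z)$. Clearly $M_wM_{w'}\subseteq M_{w+w'}$. The Serre derivative
\[
\partial h=Dh-wE_2h
\]
commutes with the action of $SL_2(\Z)$, and $N$ is a unit of $\OO$, so $\partial M_w\subseteq M_{w+2}$. Also, for $d\mid N$ we have
\begin{equation}\label{phi}
\phi_d(z):=dE_2(dz)-E_2(z)\in M_2.
\end{equation}
To see this, write $\left(\begin{smallmatrix}d&0\\0&1\end{smallmatrix}\right)\gamma=\gamma'\left(\begin{smallmatrix}\alpha&\beta\\0&\delta\end{smallmatrix}\right)$ with $\gamma'\in SL_2(\Z)$ and $\alpha\delta=d$. Since $E_2(z)-3/(\pi\operatorname{Im}z)$ transforms with weight $2$, we get $\phi_d|_2\gamma=\frac{\alpha}{\delta}E_2\bigl(\frac{\alpha z+\beta}{\delta}\bigr)-E_2(z)$, which lies in $\OO[[q^{1/N}]]$.

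Any absolute value on the field $\F((q))$ is ultrametric and equals $1$ on $\F^\times$. In particular, if one term of a finite sum is strictly larger than the others, then the sum has the absolute value of that term. The absolute value in the next lemma is not the $q$-adic one, and we apply it only to finite sums and products.

\begin{lemma}\label{size}
Let $g$ be an element of some $M_{w_0}$ with nonzero reduction. There are an absolute value on $\F((q))$ and a real number $\rho>1$ such that
\[
|g|\ge1,\qquad |E_2|=\rho^{\ell+1},\qquad |h|\le\rho^w\quad\text{for all $w$ and all }h\in M_w.
\]
\end{lemma}

\begin{proof}
Let $x=g$ if the reduction of $g$ is nonconstant, and let $x=E_2$ otherwise. Being a nonconstant series, $x$ is transcendental over $\F$, so $\F(x)$ has the absolute value $2^{\deg}$. Extend it to $\F((q))$. (An ultrametric absolute value extends to any larger field: use the Gauss norm on a transcendence basis, and then extend through the remaining algebraic extension.) In both cases $|x|>1$ and $|g|\ge1$. Put
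\[
\rho=\max\bigl(|E_4|^{1/4},|E_6|^{1/6}\bigr),
\]
so that an isobaric polynomial of weight $w$ in $E_4,E_6$ has absolute value at most $\rho^w$.

A form $h\in M_w$ is a root of
\[
\prod_{\gamma\in\Gamma_0(N)\backslash SL_2(\Z)}(Z-h|_w\gamma)=Z^\nu+s_1Z^{\nu-1}+\dots+s_\nu .
\]
Here $s_i$ is a form of level one and weight $iw$ with coefficients in $\OO$, so $|s_i|\le\rho^{iw}$. Hence $|h|\le\rho^w$, since otherwise $h^\nu$ would be larger than every other term. By \eqref{AB} we also have $|E_2|\le\rho^{\ell+1}$. As $|x|>1$, these bounds force $\rho>1$.

Since $A$ and $B$ are isobaric and coprime, their only common zero over $\overline{\F}$ is the origin. By the Nullstellensatz there is an $n$ for which both $X^{3n}$ and $Y^{2n}$ have the form $UA+VB$, and we may take $U$ and $V$ isobaric of weights $12n-\ell+1$ and $12n-\ell-1$. Evaluating at $(E_4,E_6)$ and using \eqref{AB} gives
\[
\rho^{12n}\le\max\bigl(\rho^{12n-\ell+1},\ \rho^{12n-\ell-1}|E_2|\bigr).
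\]
The first entry is less than $\rho^{12n}$, so $|E_2|\ge\rho^{\ell+1}$.
\end{proof}

\section{A lemma about $\theta^mf$}

Let $c(n)$ be given by \eqref{cdef}, with $j$ of either parity, and continue to assume $\ell\ge5$ and $\ell\nmid N$. Put $k=j/2$, $s=a_1+\dots+a_j$ and
\[
f=\prod_{i=1}^j\eta(a_iz)^{-1}=\sum_{n=0}^\infty c(n)q^{n-s/24}.
\]
For $m\ge0$ define
\begin{equation}\label{gm}
g_m=\frac{D^mf}{f}=\frac{\sum_n(12n-s/2)^m\,c(n)q^n}{\sum_nc(n)q^n}\in\OO[[q]].
\end{equation}

Suppose that $c(n)$ has a Ramanujan congruence at $(\ell,a)$, and put $b=12a-s/2\in\F_\ell$. The polynomial $(Z-b)^{\ell-1}=\sum_{m=0}^{\ell-1}b^{\ell-1-m}Z^m$ takes the value $1$ at $Z=12n-s/2$ whenever $n\not\equiv a\pmod\ell$, and therefore whenever $\ell\nmid c(n)$. So the congruence implies
\begin{equation}\label{rel}
g_{\ell-1}+b\,g_{\ell-2}+\dots+b^{\ell-1}g_0=1\qquad\text{in }\F[[q]].
\end{equation}

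To measure the terms of \eqref{rel} we use the expansion from \cite{zag} mentioned above. We include its proof.

\begin{lemma}\label{expand}
There are forms $h_r\in M_{2r}$, with $h_0=1$, such that for all $m\ge0$
\begin{equation}\label{exp}
g_m=\sum_{r=0}^mC(m,r)\,E_2^{m-r}h_r,\qquad C(m,r)=\binom mr\prod_{i=r}^{m-1}(i-k).
\end{equation}
\end{lemma}

\begin{proof}
Logarithmic differentiation and \eqref{phi} give
\begin{equation}\label{g1}
g_1=-\frac12\sum_{i=1}^j a_iE_2(a_iz)=-kE_2+h_1,\qquad h_1:=-\frac12\sum_{i=1}^j\phi_{a_i}\in M_2.
\end{equation}
For $r\ge1$ define
\[
h_{r+1}=\partial h_r+h_1h_r-r(r-1-k)E_4h_{r-1}\in M_{2r+2}.
\]
With $h_{-1}=0$ this also holds for $r=0$. The product rule and $DE_2=E_2^2-E_4$ give
\begin{align*}
f^{-1}D\bigl(fE_2^{m-r}h_r\bigr)={}&(m+r-k)E_2^{m-r+1}h_r+E_2^{m-r}h_{r+1}\\
&+E_4\bigl(r(r-1-k)E_2^{m-r}h_{r-1}-(m-r)E_2^{m-r-1}h_r\bigr).
\end{align*}
Multiply by $C(m,r)$, taken to be $0$ unless $0\le r\le m$, and sum over $r$. The terms containing $E_4$ cancel, and the rest combine, because
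\begin{gather*}
(r+1)(r-k)\,C(m,r+1)=(m-r)\,C(m,r),\\
(m+r-k)\,C(m,r)+C(m,r-1)=C(m+1,r).
\end{gather*}
These two identities follow from $r\binom mr=(m-r+1)\binom m{r-1}$ and Pascal's rule. Thus \eqref{exp} for $m$ implies \eqref{exp} for $m+1$, and the case $m=0$ is trivial.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Now $k=j/2$ is a positive integer. Let $\ell>j+3=2k+3$ be a prime not dividing $N$. We show that \eqref{rel} is impossible. For $m>k$, the definition of $C(m,r)$ gives
\begin{equation}\label{drop}
C(m,r)=0\quad(r\le k),\qquad C(m,k+1)=\frac{m!}{(k+1)!}.
\end{equation}
In particular $g:=g_{k+1}=h_{k+1}$ lies in $M_{2k+2}$.

The reduction of $g$ is nonzero. Otherwise \eqref{gm} would give $(12n-s/2)c(n)=0$ in $\F$ for all $n$, so $g_1$ would reduce to zero as well. But if the smallest $a_i$ equals $d$ and occurs $\mu$ times, then by \eqref{g1} the coefficient of $q^d$ in $g_1$ is $12\mu d$. This is prime to $\ell$, since $\mu\le j$ and $d\mid N$.

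Apply Lemma \ref{size} to $g$, and put $T=|E_2|=\rho^{\ell+1}$. The $r$th term of \eqref{exp} satisfies
\begin{equation}\label{term}
\bigl|C(m,r)E_2^{m-r}h_r\bigr|\le T^{m-r}\rho^{2r},
\end{equation}
and this bound decreases strictly as $r$ increases. Hence
\[
|g_m|\le T^m\le T^k\qquad(0\le m\le k).
\]
For $k<m\le\ell-1$, \eqref{drop} shows that the sum \eqref{exp} begins at $r=k+1$, with a term of absolute value $T^{m-k-1}|g|\geq T^{m-k-1}$. Every later term has absolute value at most $T^{m-k-2}\rho^{2k+4}$, which is less than $T^{m-k-1}$ because $2k+4<\ell+1$. Hence
\[
|g_m|=T^{m-k-1}|g|\qquad(k<m\le\ell-1).
\]
Since $\ell-k-2>k$, it follows that $g_{\ell-1}$ is strictly larger than each of $1=g_0,g_1,\dots,g_{\ell-2}$. So \eqref{rel} fails for every $b$, and $c(n)$ has no Ramanujan congruence modulo $\ell$. \qed

\section{Proof of Theorem \ref{thm1}}

The case $\ell\mid N$ of Theorem \ref{thm1} is equivalent to the theorem of Ahlgren and Boylan, which is quoted in \cite{sin}. It also follows quickly from our two lemmas, so we prove it. The final step, a comparison with $E_4$, is the one used in \cite{ab}.

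\begin{proposition}[Ahlgren--Boylan]\label{abprop}
The only Ramanujan congruences for $p(n)$ are those in \eqref{ram}.
\end{proposition}

\begin{proof}
Suppose there is one at $(\ell,a)$. The values $p(0)=p(1)=1$ and $p(2)=2$ show that $\ell\ge5$. Use Section 3 with $j=N=s=1$, and put $\kappa=(\ell+1)/2$, so that $k=\kappa$ in $\F$. In $\F$ we then have $C(m,r)=0$ for $r\le\kappa<m$, while $C(\kappa,0)$ and $C(\ell-1,\kappa+1)$ are nonzero.

Apply Lemma \ref{size} with $g=1$, and again put $T=\rho^{\ell+1}$. The bound \eqref{term} still holds. It gives $|g_m|\le T^m$ for $m<\kappa$, and $|g_\kappa|=T^\kappa$. For $\kappa<m\le\ell-1$ it gives
\[
|g_m|\le T^{\ell-\kappa-2}\rho^{\ell+3}<T^{\ell-\kappa}<T^\kappa .
\]
So the coefficient of $g_\kappa$ in \eqref{rel} must vanish. Thus $b=0$, which means $24a\equiv1\pmod\ell$, and \eqref{rel} reads $g_{\ell-1}=1$.

Let $H_r\in\F[X,Y]$ be the isobaric polynomial of weight $2r$ representing $h_r$. Then
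\[
\sum_{r=\kappa+1}^{\ell-1}C(\ell-1,r)\,A^{r-\kappa-1}B^{\ell-1-r}H_r=A^{\ell-\kappa},
\]
because both sides are isobaric of weight $(\ell-1)(\ell-\kappa)$ and take the value $1$ at $(E_4,E_6)$. Since $A$ is prime to $B$, it divides $H_{\kappa+1}$, and the quotient has weight $4$. So $g_{\kappa+1}=h_{\kappa+1}=\lambda E_4$ in $\F[[q]]$ for some $\lambda\in\F$. Comparing the coefficients of $q^0$ and $q^1$ in \eqref{gm} gives $(-1/2)^{\kappa+1}=\lambda$ and $(23/2)^{\kappa+1}=241\lambda$. Therefore
\[
(-23)^{(\ell+3)/2}\equiv241\pmod\ell .
\]
This is false for $\ell=23$. For other $\ell$ the left side is $\pm529$ by Euler's criterion, so $\ell$ divides $288$ or $770$. Hence $\ell\in\{5,7,11\}$, and $24a\equiv1\pmod \ell$ determines $a$.
\end{proof}

We turn to Theorem \ref{thm1}. If $\ell\mid N$, the generating functions of $c_N(n)$ and $p(n)$ differ by a factor that is a unit of $\Z[[q^\ell]]$. The two sequences then have the same Ramanujan congruences modulo $\ell$, and \eqref{ram} and Proposition \ref{abprop} settle this case.

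Suppose that $\ell\nmid N$ and that $c_N(n)$ has a congruence at $(\ell,a)$. Theorem \ref{thm2} with $j=2$ gives $\ell\le5$. From $c_N(n)=\sum_{0\le m\le n/N}p(m)p(n-Nm)$ we obtain the following values of $c_N(n)$.
\[
\begin{array}{c|ccccc}
 &n=0&n=1&n=2&n=3&n=4\\ \hline
N=2&1&1&3&4&9\\
N=3&1&1&2&4&6\\
N=4&1&1&2&3&6\\
N\ge5&1&1&2&3&5
\end{array}
\]
Since $a<\ell$ and $\ell\mid c_N(a)$, either $(\ell,a)=(3,2)$ and $N=2$, or $(\ell,a)=(5,4)$ and $N\ge5$. In the second case $5\nmid N$, so $N+r\equiv4\pmod5$ for some $r\in\{0,1,2,3\}$. Then \eqref{ram} gives
\[
c_N(N+r)=p(N+r)+p(r)\equiv p(r)\not\equiv0\pmod5,
\]
a contradiction.

The first case is Chan's congruence. To verify it, write $P(q)=\prod_{n\ge1}(1-q^n)$. Gauss's identity $P(q)^2/P(q^2)=\sum_{n\in\Z}(-1)^nq^{n^2}$ gives
\[
\frac1{P(q)P(q^2)}=\frac1{P(q)^3}\cdot\frac{P(q)^2}{P(q^2)}\equiv\frac1{P(q^3)}\sum_{n\in\Z}(-1)^nq^{n^2}\pmod3,
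\]
and no square is congruent to $2$ modulo $3$. \qed

\section{Conclusion}

The proof of Theorem \ref{thm2} does not need all the eta factors to be in the denominator. Let $f=\prod_{d\mid N}\eta(dz)^{-e_d}$, where the $e_d$ are integers whose sum $j$ is even and nonnegative. If a prime $\ell>j+3$ divides neither $N$ nor $\gcd_d(e_d)$, then the coefficients of $f$ have no Ramanujan congruence modulo $\ell$. The only changes are that $s=\sum de_d$ and $h_1=-\frac12\sum e_d\phi_d$, and that one proves $g\ne0$ by taking the least $d$ with $\ell\nmid e_d$.

The parity of $j$, on the other hand, is essential to the argument. For odd $j<\ell$, the degree of $g_m$ in $E_2$ drops modulo $\ell$ only at $m=(\ell+j)/2+1$, too late for $g_{\ell-1}$ to dominate. This is why Proposition \ref{abprop} needs a further step, and we do not address Sinick's question about a bound for general odd $j$.

\end{document}
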